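\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}

\begin{document}

\title{Single-peaked payoffs in repeated contests\\ with temporary exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a contest is held every period and that rejected applicants must skip the next round. Azrieli (2024) proved that, provided the prize is not too small relative to the loss from rejection, a steady state equilibrium exists and the equilibrium entry cutoffs are the solutions of a single equation. We give a short proof of this theorem. One differentiation shows that an applicant's lifetime payoff is single-peaked in their cutoff, and this replaces the dynamic programming analysis of best responses. The proof needs neither the restriction on the prize nor the assumption that more competition lowers the chance of winning. It applies to bans of any length.
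\end{abstract}

\newpage

\section{Introduction}\label{sec-introduction}

A funding agency that reviews proposals with error invites long shots: when grants are valuable, even a weak proposal is worth sending in. One remedy is to bar rejected applicants from the next round. An applicant then puts a future opportunity at risk, and the value of that opportunity grows with the prize. \citet{azrieli} models this policy in a large population. His main theorem establishes that a steady state equilibrium exists, locates the equilibrium cutoffs for entry, and characterizes them by an equation. From it he deduces that exclusion raises the cutoff when prizes are high.

Most of the work in the original proof goes into the problem of a single applicant. The cost of a rejection depends on the applicant's own continuation strategy, and the best response is found by dynamic programming. Sufficiency and necessity of an indifference condition are argued separately, each from a theorem of \citet{blackwell62}, and necessity also takes limits of one-period deviations from both sides. Two further arguments give existence and uniqueness of the best response. The resulting characterization has a side condition, positivity of the lifetime payoff. It is verified in equilibrium by assuming a lower bound on the ratio of the prize $V$ to the loss from rejection $C$.

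In this paper we show that these steps can be replaced by one observation. Fix the competition, and let $W(q)$ be the probability that an application of quality $q$ wins. The derivative of the lifetime payoff with respect to the cutoff $Q$ is a positive multiple of
$$C-(C+V)W(Q)+\delta V\,\EE\big[\max\{W(q)-W(Q),0\}\big],$$
where $\delta$ is the discount factor and the expectation is over the quality $q$. This expression visibly decreases in $Q$. The payoff is therefore single-peaked, and the first-order condition is both necessary and sufficient. In a steady state that condition is Azrieli's equation, and the intermediate value theorem provides a solution.

The complete argument consists of Lemma \ref{lemma-br} and the proof of Theorem \ref{thm-main}, and uses only one-variable calculus. Since no side condition arises, the theorem holds for all $V,C>0$, whereas the original requires $V/C\ge(1-k)/2k$, with $k$ the volume of awards. We also recover the comparison with the contest without exclusion (Corollary \ref{coro-large}) and the extension to longer bans (Theorem \ref{thm-t}), the latter again with no bound on $V/C$. As in the original, equilibrium is defined in terms of cutoff strategies. Proposition \ref{prop-all} confirms, by a direct calculation, that history-dependent deviations do not help.

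\subsection{Literature review}

The model, the steady state accounting and the equilibrium equation are due to \citet{azrieli}, whose proof is the only earlier one that we know of. We also follow him in obtaining existence from the behavior of the marginal applicant's winning probability at the two ends of the range of cutoffs. Our contribution is the treatment of best responses and the removal of hypotheses that it allows. No result of that paper is used in our proofs. The version of the model without exclusion is close to that of \citet{adda}.

The technique has classical sources. An equation that balances a threshold against the expected excess over it is the reservation wage equation of \citet{mccall}. Maximizing a ratio by accepting exactly the opportunities that improve it is the prey choice rule of \citet{charnov}. Turning a ratio objective into a linear one, as we do in the appendix, is the device of \citet{dinkelbach}. What we add is the observation that the applicant's problem is of this kind.

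Two recent papers study cutoff equilibria in related dynamic settings. \citet{ozdenoren} consider contestants who search sequentially before submitting an entry. \citet{barilla} use Brouwer's theorem to obtain stationary cutoffs in repeated matching markets with finitely lived agents, whose assignments affect their later priorities. Their models differ from the one considered here.

\section{Preliminaries}\label{sec-preliminaries}

We recall the environment of \citet{azrieli}, keeping his language of researchers and grants. There is a unit mass of researchers with discount factor $\delta\in(0,1)$. In every period each of them privately draws a quality $q\in\RR$, independently of the past, from a cdf $F$ with a continuous and strictly positive density $f$. Submitting yields $V>0$ if the proposal is funded and $-C<0$ if it is rejected. Not submitting yields zero. The budget covers a mass $k\in(0,1)$ of proposals per period.

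The competition in a period is described by the density $\phi$ of submitted qualities. It belongs to the set $\Gamma_f$ of measurable functions with $0\le\phi\le f$, which carries the $L^1$ distance. Its volume is $v(\phi)=\int\phi(q)dq$. A proposal of quality $q$ is funded with probability $W(q,\phi)$, and the function $W:\RR\times\Gamma_f\to[0,1]$ satisfies the following.\footnote{\citet{azrieli} makes a fourth assumption, that $W(q,\phi)$ weakly falls when $\phi$ rises pointwise. We do not need it.}

\medskip
\textbf{A1} $W$ is continuous on $\RR\times\Gamma_f$.

\textbf{A2} When $v(\phi)\le k$, $W(\cdot,\phi)\equiv1$. When $v(\phi)>k$, $\int\phi(q)W(q,\phi)dq=k$.

\textbf{A3} When $v(\phi)>k$, $W(\cdot,\phi)$ is strictly increasing, with limit $0$ at $-\infty$ and limit $1$ at $+\infty$.
\medskip

A researcher with cutoff $Q\in[-\infty,+\infty]$ submits, when allowed to, if and only if $q\ge Q$. We write $p(Q)=1-F(Q)$ for the probability of this event, and $f^Q$ for the function equal to $f$ on $\{q\ge Q\}$ and to zero elsewhere. The first-best cutoff $Q^*$ is defined by $p(Q^*)=k$.

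\section{Benchmark without exclusion}\label{sec-benchmark}

If nobody is ever barred, submitting is worthwhile exactly when $W(q,\phi)\ge C/(C+V)$. A benchmark equilibrium is a cutoff $Q_0$ that agrees with this rule for $\phi=f^{Q_0}$. A cutoff $Q_0\ge Q^*$ does not qualify, since every proposal would then win. For $Q_0<Q^*$ we have $v(f^{Q_0})>k$, so by \textbf{A1} and \textbf{A3} the rule has a finite cutoff at which it holds with equality. Every benchmark equilibrium thus satisfies
\begin{equation}\label{eqn-benchmark}
-\infty<Q_0<Q^* \qquad\text{and}\qquad W(Q_0,f^{Q_0})=\frac{C}{C+V}.
\end{equation}
Existence is the case $t=0$ of Theorem \ref{thm-t} below.

\section{Equilibrium with exclusion}\label{sec-exclusion}

From now on a rejection makes a researcher ineligible for the next period.

\subsection{Best response}

Suppose that the competition is $\phi$ in every period. An eligible researcher with cutoff $Q$ wins and is rejected with respective probabilities
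$$w=w(Q,\phi)=\int_Q^\infty W(q,\phi)f(q)dq \qquad\text{and}\qquad r=p-w,$$
where $p=p(Q)$. Their lifetime payoff solves $x=(1-p)\delta x+w(V+\delta x)+r(-C+\delta^2x)$, and so equals
\begin{equation}\label{eqn-payoff}
x(Q,\phi)=\frac{Vw-Cr}{(1-\delta)(1+\delta r)}.
\end{equation}
This is continuous in $Q$ on $[-\infty,+\infty]$. A \emph{best response} to $\phi$ is a maximizer of $x(\cdot,\phi)$ over that interval. For $Q\in\RR$ put
\begin{equation}\label{eqn-delta}
\Delta(Q,\phi)=C+\delta Vw-W(Q,\phi)\,(C+V+\delta Vp).
\end{equation}

\begin{lemma}\label{lemma-br}
Fix $\phi\in\Gamma_f$.\\
(i) The derivative of $x(\cdot,\phi)$ at $Q\in\RR$ has the sign of $\Delta(Q,\phi)$.\\
(ii) If $v(\phi)\le k$ then $\Delta(\cdot,\phi)\equiv-V$. If $v(\phi)>k$ then $\Delta(\cdot,\phi)$ is strictly decreasing, and it is positive wherever $W(Q,\phi)<C/(C+V)$.\\
(iii) A cutoff $Q\in\RR$ is a best response to $\phi$ if and only if $\Delta(Q,\phi)=0$, in which case it is the only best response.
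\end{lemma}

\begin{proof}
We suppress $\phi$. Since $w'=-fW$ and $r'=-f(1-W)$, the quotient rule gives
\begin{align*}
(1-\delta)(1+\delta r)^2\,x'&=V(1+\delta r)\,w'-(C+\delta Vw)\,r'\\
&=f\,\big[(1-W)(C+\delta Vw)-WV(1+\delta r)\big]=f\,\Delta,
\end{align*}
which is (i). Because $W$ is nondecreasing in quality, (\ref{eqn-delta}) can be written as
$$\Delta(Q)=C-(C+V)W(Q)+\delta V\int_{\RR}\max\{W(q)-W(Q),0\}f(q)dq.$$
The integral is nonnegative and nonincreasing in $Q$, so (ii) follows from \textbf{A2} and \textbf{A3}. For (iii), the derivative vanishes at a finite maximizer. Conversely, if $\Delta(Q)=0$ then by (i) and (ii) $x$ strictly increases up to $Q$ and strictly decreases after it.
\end{proof}

\subsection{Steady states}

Let everyone use the cutoff $Q$, and let a share $\alpha$ of the population be eligible. The mass of rejections is then $\max\{\alpha p-k,0\}$, so the share is constant over time if and only if $\alpha=1-\max\{\alpha p-k,0\}$. The unique solution, and the competition it generates, are
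\begin{equation}\label{eqn-steady}
\alpha(Q)=\min\left\{1,\frac{1+k}{1+p(Q)}\right\},\qquad \phi^Q=\alpha(Q)f^Q.
\end{equation}
The map $Q\mapsto\phi^Q$ is continuous on $[-\infty,+\infty]$, since the distance between $\phi^Q$ and $\phi^{Q'}$ is at most $|\alpha(Q)-\alpha(Q')|+|F(Q)-F(Q')|$. The volume $v(\phi^Q)=\alpha p$ exceeds $k$ exactly when $Q<Q^*$, and equals $k$ at $Q^*$. By \textbf{A2} the mass of winners, $\alpha w$, is therefore $k$ for all $Q\le Q^*$. That is,
\begin{equation}\label{eqn-budget}
w(Q,\phi^Q)=\frac{k(1+p(Q))}{1+k}\qquad\text{for } Q\le Q^*.
\end{equation}

\subsection{Equilibrium}

\begin{definition}
A \emph{steady state equilibrium with exclusion} is a cutoff $Q_1\in[-\infty,+\infty]$ that is a best response to $\phi^{Q_1}$.
\end{definition}

The following is Theorem 1 of \citet{azrieli}, without its hypothesis that $V/C\ge(1-k)/2k$.

\begin{theorem}\label{thm-main}
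For all $V,C>0$ a steady state equilibrium with exclusion exists, and every equilibrium cutoff lies in $(-\infty,Q^*)$. A number $Q_1$ is an equilibrium cutoff if and only if
\begin{equation}\label{eqn-eq}
W(Q_1,\phi^{Q_1})=\frac{(1+k)C+k\delta(2-F(Q_1))V}{(1+k)C+(1+k)(1+\delta-\delta F(Q_1))V}.
\end{equation}
\end{theorem}

\begin{proof}
We begin with the location of equilibria, using parts (i) and (ii) of Lemma \ref{lemma-br}. If $Q\ge Q^*$ then $v(\phi^Q)\le k$, so $x(\cdot,\phi^Q)$ is strictly decreasing and $Q$ does not maximize it. Since $v(\phi^{-\infty})>k$, \textbf{A3} makes $\Delta(\cdot,\phi^{-\infty})$ positive at all low enough cutoffs. Hence $x(\cdot,\phi^{-\infty})$ initially increases, and $-\infty$ does not maximize it.

By part (iii), the equilibria are thus the zeros of $D(Q):=\Delta(Q,\phi^Q)$. For $Q\le Q^*$, (\ref{eqn-budget}) gives
\begin{equation}\label{eqn-D}
D(Q)=C+\frac{k\delta(1+p)V}{1+k}-W(Q,\phi^Q)\big(C+(1+\delta p)V\big),
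\end{equation}
so on this range $D=0$ is equation (\ref{eqn-eq}). That equation has no solution above $Q^*$: its left side is $1$ there, while on the right the denominator exceeds the numerator by $(1+k(1-\delta)+\delta p)V>0$.

It remains to find a zero. By (\ref{eqn-D}) and \textbf{A1}, $D$ is continuous on $(-\infty,Q^*]$, and $D(Q^*)=-V<0$. For any fixed $q$ and all $Q\le q$ we have $W(Q,\phi^Q)\le W(q,\phi^Q)$, and this bound tends to $W(q,\phi^{-\infty})$ as $Q\to-\infty$. By \textbf{A3} the latter is arbitrarily small for low $q$, so
\begin{equation}\label{eqn-limit}
\lim_{Q\to-\infty}W(Q,\phi^Q)=0.
\end{equation}
Part (ii) now shows that $D(Q)>0$ for low $Q$, and the intermediate value theorem completes the proof.
\end{proof}

\subsection{Comparison with benchmark}

We next derive the main economic conclusion of \citet[Corollary 2]{azrieli}, along the lines of his argument.

\begin{corollary}\label{coro-large}
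Given $k,\delta,F$ and $W$, there is $m>0$ such that, whenever $C/(C+V)<m$, every benchmark equilibrium $Q_0$ is below every steady state equilibrium with exclusion $Q_1$.
\end{corollary}

\begin{proof}
At $Q_1$ we have $\Delta=0$, $w\ge k$ and $p\le1$, so
$$W(Q_1,\phi^{Q_1})=\frac{C+\delta Vw}{C+V+\delta Vp}\ge\frac{C+\delta kV}{C+(1+\delta)V}>\frac{\delta k}{1+\delta}.$$
By (\ref{eqn-limit}) there is then a number $\underline Q<Q^*$, independent of $V$ and $C$, that lies below every $Q_1$. The function $W(Q,f^Q)$ is continuous and positive on $[\underline Q,Q^*]$ by \textbf{A1}--\textbf{A3}. Let $m$ be its minimum there. If $C/(C+V)<m$ then (\ref{eqn-benchmark}) forces $Q_0<\underline Q$.
\end{proof}

\section{Multi-period exclusion}\label{sec-multi}

Let a rejection carry a ban of $t\ge0$ periods, with $t=0$ the benchmark, and put $\beta=\sum_{j=1}^t\delta^j$. The continuation payoff after a rejection becomes $\delta^{t+1}x$, and the ineligible researchers are those rejected in the last $t$ periods, so that $\alpha=1-t\max\{\alpha p-k,0\}$. Formulas (\ref{eqn-payoff}) and (\ref{eqn-steady}) turn into
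$$x_t(Q,\phi)=\frac{Vw-Cr}{(1-\delta)(1+\beta r)},\qquad \phi_t^Q=\min\left\{1,\frac{1+tk}{1+tp(Q)}\right\}f^Q.$$
An equilibrium is now a cutoff $Q_t$ that maximizes $x_t(\cdot,\phi_t^{Q_t})$. The next result is Theorem 2 of \citet{azrieli}, which is stated there under the hypothesis $V/C\ge(1-k)/((t+1)k)$.

\begin{theorem}\label{thm-t}
For all $V,C>0$ and every integer $t\ge0$ an equilibrium exists, and every equilibrium cutoff lies in $(-\infty,Q^*)$. A number $Q_t$ is an equilibrium cutoff if and only if, with $p=1-F(Q_t)$,
\begin{equation}\label{eqn-eq-t}
W(Q_t,\phi_t^{Q_t})=\frac{(1+tk)C+k\beta(1+tp)V}{(1+tk)C+(1+tk)(1+\beta p)V}.
\end{equation}
\end{theorem}

Proofs for this section are in Appendix \ref{sec-proofs}. Our last result shows that comparing cutoffs only with other cutoffs loses nothing, for any length of ban. \citet{azrieli} notes this fact for $t=1$, with a reference to \citet{blackwell65}.

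\begin{proposition}\label{prop-all}
For every $t\ge0$ and $\phi\in\Gamma_f$, the function $x_t(\cdot,\phi)$ has a unique maximizer. That cutoff is optimal for an eligible researcher among all strategies, including randomized and history-dependent ones.
\end{proposition}

\section{Discussion}

The dependence of the cost of rejection on the researcher's own strategy turns out to be harmless. Writing $L=C+\delta(1-\delta)x$ for that cost, one has $\Delta=(1+\delta r)[(1-W)L-WV]$. Thus $\Delta$ is the expected loss from submitting the marginal proposal, multiplied by a positive factor. The multiplication clears the denominator of $L$ and leaves an expression whose monotonicity can be read off.

The positivity of the lifetime payoff, which the bound on $V/C$ served to guarantee, is automatic. The cutoff $+\infty$ yields zero, and by Lemma \ref{lemma-br} a cutoff with $\Delta=0$ yields strictly more.

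Finally, single-peakedness is a statement about one researcher facing fixed competition. It does not imply that $D$ is monotone, and we make no claim that the equilibrium is unique. Sufficient conditions for that are given in \citet[Proposition 2]{azrieli}.

\appendix

\section{Remaining proofs}\label{sec-proofs}

\noindent\textbf{Proof of Theorem \ref{thm-t}}

Apart from the constant factor $1-\delta$, the proof of Lemma \ref{lemma-br} uses $\delta$ only as a nonnegative coefficient. The lemma therefore holds for $x_t$ and
$$\Delta_t(Q,\phi)=C+\beta Vw-W(Q,\phi)(C+V+\beta Vp).$$
As before, $Q\mapsto\phi_t^Q$ is continuous on $[-\infty,+\infty]$, and its volume exceeds $k$ exactly when $Q<Q^*$ and equals $k$ at $Q^*$. For $Q\le Q^*$, \textbf{A2} gives $w(Q,\phi_t^Q)=k(1+tp)/(1+tk)$. Hence (\ref{eqn-D}) is replaced by
$$\Delta_t(Q,\phi_t^Q)=C+\frac{k\beta(1+tp)V}{1+tk}-W(Q,\phi_t^Q)\big(C+(1+\beta p)V\big),$$
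which vanishes exactly when (\ref{eqn-eq-t}) holds. On the right side of (\ref{eqn-eq-t}) the denominator exceeds the numerator by $(1+k(t-\beta)+\beta p)V$, which is positive because $\beta\le t$. The proof of Theorem \ref{thm-main} used no other facts, so it applies word for word. \qed

\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-all}}

If $v(\phi)\le k$ then $x_t(\cdot,\phi)$ is strictly decreasing, and the cutoff $-\infty$ earns $V$ in every period, which no strategy can improve on. Let $v(\phi)>k$ and suppress $\phi$. The continuous function $\Delta_t$ is positive at low cutoffs and tends to $-V$ at $+\infty$. It therefore has a zero $Q$, which by Lemma \ref{lemma-br} is the unique maximizer of $x_t$. With $w$ and $r$ evaluated at $Q$, put
$$u=(1-\delta)x_t(Q)=\frac{Vw-Cr}{1+\beta r},\qquad L=C+\beta u=\frac{C+\beta Vw}{1+\beta r}>0.$$
The function $g(q)=VW(q)-L(1-W(q))$ is increasing, and $g(Q)=-\Delta_t(Q)/(1+\beta r)=0$. Consequently
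$$\int\max\{g(q),0\}f(q)dq=Vw-Lr=(Vw-Cr)-\beta ur=u.$$

Take any strategy of a researcher who is eligible in period $0$. Let $E_n$, $A_n$ and $R_n$ be the indicators of being eligible, funded and rejected in period $n$. The quality in period $n$ is independent of the past, so the last display implies $\EE[VA_n-LR_n]\le u\,\EE[E_n]$. In each period the researcher is either eligible or serving exactly one ban, and a ban imposed in period $n$ covers periods of total discounted weight $\delta^n\beta$. Thus $\sum_n\delta^n(E_n+\beta R_n)=1/(1-\delta)$ along every path. Since $C=L-\beta u$, the payoff of the strategy is
\begin{align*}
\EE\sum_{n\ge0}\delta^n(VA_n-CR_n)&=\EE\sum_{n\ge0}\delta^n(VA_n-LR_n+\beta uR_n)\\
&\le u\,\EE\sum_{n\ge0}\delta^n(E_n+\beta R_n)=\frac{u}{1-\delta}=x_t(Q).
\end{align*}
This is the payoff from the cutoff $Q$, which is therefore optimal. \qed

\end{document}
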